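# A one-page proof of the $D^2$-sampling approximation scheme for $k$-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaiswal, Kumar and Sen proved that $D^2$-sampling gives a $(1+\varepsilon)$-approximation for $k$-means in time $nd\,2^{\tilde O(k^2/\varepsilon)}$. Jaiswal, Kumar and Yadav improved the analysis to $nd\,2^{\tilde O(k/\varepsilon)}$. We prove the stronger bound from scratch with one short exchange argument. The algorithm is $k$-means++ with restarts, in which each center is the mean of $\lceil 4/\varepsilon\rceil$ samples. The proof needs no separation assumption, near/far threshold, coupling or Chernoff bound. It also covers all the non-Euclidean dissimilarities of the original paper.

## 1. Introduction

Let $P$ consist of $n$ points of $\mathbb R^d$, and let $D(p,c)=\|p-c\|^2$. For $S\subseteq P$ and a finite set $C$ of centers, write
$$D(p,C)=\min_{c\in C}D(p,c),\qquad \operatorname{cost}(S,C)=\sum_{p\in S}D(p,C),\qquad \Delta(S)=\min_x \operatorname{cost}(S,x).$$
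Empty sums are $0$, and $D(p,\emptyset)=\infty$. The mean of $S$ is $m(S)$. The $k$-means problem is to minimize $\operatorname{cost}(P,C)$ subject to $|C|\le k$. Call the minimum $\mathrm{OPT}$.

We analyze the following procedure. For $M=1$ it is $k$-means++ seeding [AV].

> **Run$(M)$.** Start with $C=\emptyset$. In each of $k$ rounds, draw $M$ points of $P$ independently and add their mean to $C$. A draw returns $p$ with probability $D(p,C)/\operatorname{cost}(P,C)$. In the first round the draws are uniform. If $\operatorname{cost}(P,C)=0$, the round does nothing.

**Theorem 1.** *Let $0<\varepsilon\le1$ and let $M\ge4/\varepsilon$ be an integer. On every input, Run$(M)$ ends with $\operatorname{cost}(P,C)\le(1+\varepsilon)\mathrm{OPT}$ with probability at least $q^k$, where*
$$q=\frac12\Big(\frac{\varepsilon}{16k}\Big)^M .$$

One run takes time $O(kMnd)$. Take $M=\lceil4/\varepsilon\rceil$ and $t\ge1$, and keep the best of $\lceil tq^{-k}\rceil$ independent runs. The result is a $(1+\varepsilon)$-approximation with probability at least $1-e^{-t}$, found in time
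$$t\cdot nd\cdot 2^{O((k/\varepsilon)\log(2k/\varepsilon))}.$$
This is the main theorem of [JKS], with $k$ in place of $k^2$ in the exponent. Throughout, $\tilde O$ hides a factor $\log(2k/\varepsilon)$.

### Previous results

Kumar, Sabharwal and Sen [KSS] gave the first scheme that runs in linear time for fixed $k$ and $\varepsilon$. It uses uniform sampling and recursive pruning. Ackermann, Blömer and Sohler [ABS] simplified its analysis and obtained time $nd\,2^{\tilde O(k/\varepsilon)}$. Their analysis applies to every dissimilarity with a sampling property. Feldman, Monemizadeh and Sohler [FMS] used coresets to obtain time $O(nkd+d\operatorname{poly}(k/\varepsilon)+2^{\tilde O(k/\varepsilon)})$. Karthik and Minzer [KM], building on [CKSS], showed that the exponent $k/\varepsilon$ is nearly optimal under the Almost Exponential Time Hypothesis.

Jaiswal, Kumar and Sen [JKS] replaced pruning by $D^2$-sampling. Their proof reduces to instances with separated optimal centers, which costs a factor $k$ in the exponent. Jaiswal, Kumar and Yadav [JKY] removed this reduction and recovered the exponent $\tilde O(k/\varepsilon)$. Theirs is the simplest previous proof we know. Later $D^2$-sampling analyses [BJK, GJK] extend the approach to constrained clustering.

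### What is new

The contribution is the proof; the running time matches [ABS, JKY].

The mean of a few *uniform* samples from a cluster is a good center for it. The difficulty is that $D^2$-samples may be very far from uniform. The proof in [JKY] deals with this in four lemmas:

1. It splits a cluster at a tuned probability threshold and bounds the cost of each point below the threshold.
2. It sums these costs and charges them to a separate part of the error budget.
3. It uses a Chernoff bound to show that a large, randomly thinned uniform sample contains a good subset.
4. It couples that sample to the $D^2$-sample, whose subsets the algorithm searches recursively.

We replace the first two by Lemma 2. It splits the cluster *optimally* between the existing centers and one new center. This split loses nothing, and its optimality forces every point served by the new center to have a large sampling probability. The lemma has no threshold and does not involve $\varepsilon$. We replace the last two by multiplying $M$ probabilities.

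Several ingredients are borrowed. Covering optimal clusters one at a time follows [ADK, JKS]. Leaving part of a cluster to the existing centers follows [KSS, JKY]. The exchange step is the optimality condition behind Lloyd's method [L]. Independent restarts are implicit in Figure 1 of [JKS]; see Section 4.

## 2. The proof

### Three standard facts

Let $S\subseteq P$ be nonempty, and put $\kappa=4$.

**(A)** *For every $c$, $\ \operatorname{cost}(S,c)=\Delta(S)+|S|\,D(m(S),c)$. In particular, $\operatorname{cost}(S,m(S))=\Delta(S)$.*

The function $p\mapsto D(p,c)-D(p,m(S))$ is affine. Its average over $S$ is therefore its value at $m(S)$, which is $D(m(S),c)\ge0$.

**(B)** [IKI] *At least half of the tuples in $S^M$ have a mean $z$ with $\operatorname{cost}(S,z)\le(1+\varepsilon/2)\Delta(S)$.*

The mean $z$ of a uniformly random tuple has variance $\mathbb E\|z-m(S)\|^2=\Delta(S)/(M|S|)$. By (A), the nonnegative variable $\operatorname{cost}(S,z)-\Delta(S)$ has expectation $\Delta(S)/M\le\varepsilon\Delta(S)/4$. Apply Markov's inequality.

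**(C)** *If $D(p,x)\le D(p,c)$, then $D(x,c)\le\kappa D(p,c)$.*

Indeed, $\|x-c\|\le\|x-p\|+\|p-c\|\le2\|p-c\|$.

### The exchange lemma

**Lemma 2.** *Let $O\subseteq P$ and $C\ne\emptyset$ satisfy $\operatorname{cost}(O,C)>\Delta(O)$. There is a nonempty $V\subseteq O$ such that*
$$\Delta(V)+\operatorname{cost}(O\setminus V,C)\le\Delta(O) \tag{1}$$
*and*
$$D(p,C)\ge\frac{\operatorname{cost}(O,C)-\Delta(O)}{\kappa|V|}\qquad\text{for every }p\in V. \tag{2}$$

*Proof.* Choose $V\subseteq O$ to minimize $h(V)=\Delta(V)+\operatorname{cost}(O\setminus V,C)$. Then $h(V)\le h(O)=\Delta(O)<h(\emptyset)$, so (1) holds and $V\neq\emptyset$.

Let $x=m(V)$. Take $p\in V$, and let $c\in C$ be a center nearest to $p$. We have $D(p,x)\le D(p,c)$, since
$$h(V)\le h(V\setminus\{p\})\le h(V)-D(p,x)+D(p,c).$$
Now send all of $V$ to $c$. By (A), (1) and (C),
$$\begin{aligned}
\operatorname{cost}(O,C)&\le\operatorname{cost}(V,c)+\operatorname{cost}(O\setminus V,C)\\
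&=h(V)+|V|\,D(x,c)\ \le\ \Delta(O)+\kappa|V|\,D(p,C).\qquad\square
\end{aligned}$$

### Proof of Theorem 1

Put $\gamma=\varepsilon/(4\kappa k)$, so that $q=\gamma^M/2$. Fix an optimal partition of $P$ into at most $k$ nonempty clusters $O$, so that $\mathrm{OPT}=\sum_O\Delta(O)$.

Call $C$ *good* if $\operatorname{cost}(P,C)\le(1+\varepsilon)\mathrm{OPT}$. Call a cluster $O$ *covered* if $\operatorname{cost}(O,C)\le(1+\varepsilon/2)\Delta(O)$. Both properties persist when centers are added, and $C$ is good once all clusters are covered. There are $k$ rounds and at most $k$ clusters, so it suffices to prove the following claim.

> *Given any current $C$ that is not good, the next round covers a new cluster with probability at least $q$.*

We first find an uncovered cluster $O$ and a nonempty $V\subseteq O$ that satisfies (1) and
$$\Pr[\text{a draw returns }p]\ge\gamma/|V|\qquad\text{for every }p\in V. \tag{3}$$

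If $C=\emptyset$, take $V=O$ to be a largest cluster. Then $1/n\ge1/(k|V|)\ge\gamma/|V|$.

If $C\ne\emptyset$, then $\mathrm{OPT}<\operatorname{cost}(P,C)/(1+\varepsilon)$ gives
$$\sum_O\Big[\operatorname{cost}(O,C)-\big(1+\tfrac\varepsilon2\big)\Delta(O)\Big]
>\Big(1-\frac{1+\varepsilon/2}{1+\varepsilon}\Big)\operatorname{cost}(P,C)
\ge\frac\varepsilon4\operatorname{cost}(P,C).$$
Some term of the sum exceeds $\frac{\varepsilon}{4k}\operatorname{cost}(P,C)$. Its cluster $O$ is uncovered. Take $V$ from Lemma 2. Dividing (2) by $\operatorname{cost}(P,C)$ gives (3).

By (3), the round draws each tuple in $V^M$ with probability at least $(\gamma/|V|)^M$. By (B) and (1), at least $|V|^M/2$ of these tuples have a mean $z$ with
$$\operatorname{cost}(O,C\cup\{z\})\le\big(1+\tfrac\varepsilon2\big)\Delta(V)+\operatorname{cost}(O\setminus V,C)\le\big(1+\tfrac\varepsilon2\big)\Delta(O).$$
So the round covers $O$ with probability at least $\gamma^M/2=q$. $\quad\square$

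## 3. Other dissimilarities

Lemma 2 and the proof of Theorem 1 use only (A), (B) and (C). They therefore prove the following theorem word for word. As in [JKS], running times charge $O(d)$ for evaluating $D$ or for one vector operation.

**Theorem 3.** *Let $0<\varepsilon\le1$, and let $D\ge0$ be a dissimilarity on a domain closed under taking means. Suppose that (A), (B) and (C) hold for some integer $M\ge1$ and some $\kappa\ge1$. Then Run$(M)$ is a $(1+\varepsilon)$-approximation with probability at least $2^{-k}(\varepsilon/(4\kappa k))^{kM}$. Restarts achieve any fixed success probability below $1$ in time*
$$nd\cdot2^{O(kM\log(2\kappa k/\varepsilon))}.$$

This contains the remaining theorems of [JKS], as we now check.

**The general theorem.** Its hypotheses are as follows, for constants $\alpha\ge1$ and $0<\beta\le1$:

- the centroid identity in (A);
- $D(x,y)\le\alpha\,(D(x,w)+D(w,y))$;
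- $D(x,y)\le D(y,x)/\beta$;
- the mean of $f(\theta,\delta)$ independent uniform samples from any $S$ has cost at most $(1+\theta)\Delta(S)$ with probability at least $1-\delta$.

Put $\kappa=\alpha(1+1/\beta)$. Then (C) holds, because $D(p,x)\le D(p,c)$ implies
$$D(x,c)\le\alpha\big(D(p,x)/\beta+D(p,c)\big)\le\kappa D(p,c).$$
The second sentence of (A) needs $D(x,x)=0$, which is automatic. The centroid identity for $S=\{x\}$ gives $\min_cD(x,c)=0$, and the next two hypotheses give $D(x,x)\le\kappa D(x,c)$ for all $c$. Finally, (B) holds with $M=f(\theta,\delta)$ for any $\theta\le\varepsilon/2$ and $\delta\le1/2$.

The running time is thus $nd\,2^{\tilde O(k f(\theta,\delta))}$ for any such $\theta$ and $\delta$. Let $\eta=2\alpha^2\beta^{-2}(1+1/\beta)\ge4$ and $\delta=0.2$. Then $\theta=\varepsilon/(\eta k)$ gives the bound of [JKS], and $\theta=\varepsilon/(2\eta)$ gives that of [JKY]. One may also simply take $M=f(\varepsilon/2,1/2)$.

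**Mahalanobis distances and $\mu$-similar Bregman divergences.** Let $D(p,c)=F(p)-F(c)-\langle\nabla F(c),p-c\rangle$ on a convex domain. Suppose that
$$\mu\,Q(p-c)\le D(p,c)\le Q(p-c)$$
for a positive definite quadratic form $Q$ and a constant $0<\mu\le1$. Mahalanobis distances are the case $F=Q$, $\mu=1$. The three facts have the same short proofs (compare [BMDG, ABS]):

- (A) holds because $D(p,c)-D(p,m(S))$ is still affine in $p$.
- (B) holds for $M=\lceil4/(\mu\varepsilon)\rceil$ by Markov's inequality, because
$$|S|\,\mathbb E\,D(m(S),z)\le|S|\,\mathbb E\,Q(z-m(S))=\frac1M\sum_{p\in S}Q(p-m(S))\le\frac{\Delta(S)}{\mu M}.$$
- (C) holds for $\kappa=4/\mu$, because
$$D(x,c)\le2Q(p-x)+2Q(p-c)\le\tfrac2\mu\big(D(p,x)+D(p,c)\big).$$

The running time is $nd\,2^{\tilde O(k/(\mu\varepsilon))}$, compared with $nd\,2^{\tilde O(k^2/(\mu\varepsilon))}$ in [JKS].

## 4. The original algorithm

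Theorem 1 also shows that the algorithm in Figure 1 of the arXiv version of [JKS] works on every input, with its parameters unchanged. No irreducibility assumption is needed.

That algorithm sets $N=51200k/\varepsilon^3$ and $M=100/\varepsilon$, treated as integers. For each of the $\binom NM^k$ index tuples $(s_1,\dots,s_k)$, it makes $2^k$ independent passes. Round $i$ of a pass draws $N$ fresh $D^2$-samples and adds the mean of their $s_i$-th subset of size $M$. The best pass is returned.

For a uniformly random index tuple, a pass has exactly the distribution of Run$(M)$. The success probabilities of all the passes therefore sum to at least
$$2^k\binom NM^kq^k\ \ge\ \Big(\frac NM\cdot\frac{\varepsilon}{16k}\Big)^{kM}=\Big(\frac{32}{\varepsilon}\Big)^{kM}\ge32.$$
By independence, all the passes fail with probability at most $e^{-32}$.
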